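\documentclass[twocolumn,aps,floatfix]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\vol}{\mathcal{V}}

\begin{document}

\title{The direction of the superfluid fountain effect in a trapped Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider two large identical vessels of arbitrary shape, filled with a repulsive Bose gas at two different temperatures and joined by a superleak. Starting from the many-body Hamiltonian, we find all the trapping potentials for which the thermo-mechanical flow always points to the hotter vessel. The necessary and sufficient condition is that the volume enclosed by an equipotential surface be a convex function of its energy. The result then holds at any temperature, density and interaction strength, and an exact analog of London's fountain formula applies. This includes every trap which is harmonic in two directions. In any other trap the flow of a sufficiently cold and dilute gas can be reversed. For a potential $r^p$ the threshold is $p=3$. Beyond it we prove that the dilute gas has exactly one inversion temperature, and we find how this temperature vanishes at the threshold.
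\end{abstract}

\maketitle

\section{Introduction}

The fountain effect was discovered in helium II by Allen and Jones in 1938 \cite{Allen_Jones}. Two containers communicate through a superleak, a channel which transmits the superfluid but no entropy. When one of them is heated, the liquid flows towards it. The explanation is that a superleak equalizes the chemical potentials but not the temperatures. A temperature difference $\delta T$ then sustains London's pressure difference $\delta p=s\,\delta T$, where $s$ is the entropy density \cite{London}.

Ultracold gases are very compressible, and their containers are potentials of almost any shape. A larger pressure therefore does not always mean a larger number of atoms. A fountain effect in atomic condensates was suggested on hydrodynamic grounds in \cite{Bagnato}. Karpiuk, Gr\'emaud, Miniatura and Gajda \cite{Karpiuk} then simulated a harmonic trap, split by a barrier pierced with a channel, within the classical field approximation. For the two temperatures they studied, the condensate flowed from the cold vessel to the hot one until the chemical potentials were equal.

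Papoular, Ferrari, Pitaevskii and Stringari \cite{Papoular12} pointed out that the direction of the flow is set by the sign of $\partial\mu/\partial T$ at fixed atom number. Using the phonon and Hartree-Fock equations of state, they predicted that a condensate in a box flows the opposite way, from hot to cold. They also noted that the mean-field chemical potential in a harmonic trap decreases with temperature, in agreement with \cite{Karpiuk}. The rise of $\mu$ with $T$ in the uniform gas has since been measured \cite{Mordini}. Transport between uniform reservoirs was analyzed in \cite{Papoular14,Uchino}, and very recently an atomic superleak has been realized \cite{Yang}.

The direction of the effect is thus known in two geometries, from approximate theories, and the two answers are opposite. To our knowledge, no criterion is available for a general trap. Nor has it been established that the flow in a split harmonic trap keeps its direction in the phonon regime, near the critical point, or for strong interactions.

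In the present work we settle these questions for large vessels, without any mean-field approximation. We prove that the flow points to the hotter vessel in all regimes if and only if the trap satisfies a convexity condition. For the power-law traps which violate this condition, we show that the flow of a dilute gas changes direction exactly once as the temperature is raised.

The plan is the following. In Sec.~\ref{system} we define the system and relate the direction of the flow to an equilibrium property of one vessel. In Sec.~\ref{results} we state and prove the criterion, and we study the inversion temperature and the size of the effect. Section~\ref{concl} contains our conclusions. The estimates on the many-body pressure used in the proofs are derived in the Appendix.

\section{Physical system}
\label{system}

We consider bosons of mass $m$ interacting through a potential $v\geq0$. We take $v$ bounded, radial, non-increasing, of finite range and with scattering length $a>0$, and we set $g=4\pi\hbar^2a/m$. The interaction is not assumed to be weak. The Hamiltonian of one vessel is
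\begin{equation}
H=\sum_i\Big[-\frac{\hbar^2\nabla_i^2}{2m}+V({\bf r}_i/\Lambda)\Big]+\sum_{i<j}v({\bf r}_i-{\bf r}_j).
\label{ham}
\end{equation}
The trap $V$ is continuous on the closure of an open region whose boundary has zero volume, and there is a hard wall on this boundary. The region may be the whole space. We assume that $\inf V=0$ and that $V$ grows at least as a positive power of $|{\bf r}|$ at infinity.

The dimensionless number $\Lambda$ sets the size of the vessel, and we always take the thermodynamic limit $\Lambda\to\infty$ first. Extensive quantities are divided by $\Lambda^3$. The trap then enters only through its volume function
\begin{equation}
\vol(\epsilon)=\int_{V({\bf r})<\epsilon}d^3r ,
\end{equation}
which is defined for all real $\epsilon$ and vanishes for $\epsilon\leq0$.

\subsection{Equilibrium state of one vessel}

Let $\Pi(\mu,T)$ be the limit of $\Lambda^{-3}k_BT\ln{\rm Tr}\,e^{-(H-\mu\hat N)/k_BT}$. At $T=0$, here and below, $k_BT\ln{\rm Tr}$ stands for minus the lowest eigenvalue of $H-\mu\hat N$. In the limit $\Lambda\to\infty$ the local density approximation is exact (see \cite{Marchioro} and the Appendix):
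\begin{equation}
\Pi(\mu,T)=\int p(\mu-\epsilon,T)\,d\vol(\epsilon).
\label{lda}
\end{equation}
Here $p(u,T)$ is the true pressure of the uniform gas at chemical potential $u$. The function $\Pi$ is convex, so the atom number $N(\mu,T)=\partial_\mu\Pi$ is non-decreasing in $\mu$. At the at most countably many values of $\mu$ where the derivative jumps, we take the right derivative.

The pressure $p$ is not known explicitly, but two of its properties are easy to obtain. First, it is a limit of maxima over states of $(u\langle\hat N\rangle+TS-\langle H\rangle)$ per unit volume, where $\langle \hat N\rangle\geq0$ and $S\geq0$. It is therefore convex and non-decreasing in both $u$ and $T$. Second, for $u<0$ one has $p(u,0)=0$ and, as shown in the Appendix,
\begin{equation}
p_{\rm id}-\hat v\,n_{\rm id}^2\leq p\leq p_{\rm id},\qquad \hat v=\int v\,d^3r .
\label{virial}
\end{equation}
The ideal gas pressure and density are $p_{\rm id}=k_BT\lambda_T^{-3}g_{5/2}(e^{u/k_BT})$ and $n_{\rm id}=\lambda_T^{-3}g_{3/2}(e^{u/k_BT})$, with $g_\nu(z)=\sum_{n\geq1}z^n/n^\nu$ and $\lambda_T=(2\pi\hbar^2/mk_BT)^{1/2}$.

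\subsection{Connecting the two vessels}
\label{channel}

Following \cite{Karpiuk}, we prepare two copies of the vessel with the same mean atom number and with temperatures $T_L<T_R$. They are in independent grand canonical states with chemical potentials $\mu_L$ and $\mu_R$. A channel is opened, and it is closed again after an arbitrary time. Let $q$ be the mean number of atoms gained by the hot right vessel, $\Sigma$ the von Neumann entropy lost by this vessel, and $\mathcal W$ the total work spent in operating the channel.

A standard entropy argument \cite{Esposito} constrains this process. The initial state of vessel $X=L,R$ minimizes $E_X-\mu_XN_X-T_XS_X$, so that
\begin{equation}
\Delta E_X\geq\mu_X\Delta N_X+T_X\Delta S_X .
\end{equation}
The evolution is unitary and the entropy is subadditive, so $\Delta S_L\geq-\Delta S_R=\Sigma$. Summing over the two vessels, with $\Delta E_L+\Delta E_R=\mathcal W$, we get
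\begin{equation}
(\mu_L-\mu_R)\,q\geq-(T_R-T_L)\,\Sigma-\mathcal W .
\label{second}
\end{equation}
This holds for the exact dynamics at all times. It does not require local equilibrium during the flow, so it also applies in the collisionless regime.

For an ideal superleak, $\Sigma$ and $\mathcal W$ vanish on the scale $\Lambda^3$. A macroscopic transfer can then only have the sign of $\mu_L-\mu_R$. We are thus led to say that a trap has the \emph{fountain property} when
\begin{equation}
N(\mu,T_R)\geq N(\mu,T_L)
\label{fountain}
\end{equation}
for all $\mu$ and all $0\leq T_L<T_R$.

When the inequality is strict, it has two consequences. First, equal initial atom numbers imply $\mu_L>\mu_R$, so the atoms can only accumulate in the hot vessel. Second, once the chemical potentials have equalized, the hotter vessel does hold more atoms. The second statement remains true for an imperfect channel, as long as each vessel is in equilibrium and a temperature difference survives.

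\section{Results}
\label{results}

Our main result is the following criterion.

\emph{A trap has the fountain property for all interactions $v$ of Sec.~\ref{system} if and only if $\vol(\epsilon)$ is convex on the real line. More precisely:}

\emph{(i) If $\vol$ is convex, Eq.~\eqref{fountain} holds for every $v$. The inequality is strict unless $\vol$ is affine on $(\mu,\infty)$.}

\emph{(ii) If $\vol$ is not convex, there is a temperature $T>0$ such that, for any shape of $v$ and all small enough $a$, one has $N(\mu,T)<N(\mu,0)$ for some $\mu>0$.}

Here $a$ is varied at fixed shape through $v_a({\bf r})=(a_1/a)^2v_1(a_1{\bf r}/a)$, where $v_1$ has scattering length $a_1$. By a change of length unit, this is the same as keeping $v_1$ and multiplying $V$, $\mu$ and $T$ by $(a/a_1)^2$. Statement (ii) therefore also applies to a fixed gas in a sufficiently weak trap of the given shape.

\subsection{Convex vessels}

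Let $\vol$ be convex. Its derivative $w=\vol'$ is non-decreasing and vanishes for $\epsilon<0$. Hence $dw$ is a positive measure, which includes a possible jump of $w$ at $\epsilon=0$. Writing $w(\epsilon)$ as the integral of $dw$ in Eq.~\eqref{lda} and exchanging the two positive integrals gives
\begin{equation}
\Pi(\mu,T)=\int dw(\epsilon)\int_{-\infty}^{\mu-\epsilon}p(u,T)\,du .
\end{equation}
The pressure is continuous in $u$ and decays exponentially as $u\to-\infty$, while $w$ grows at most as a power. We can thus differentiate with respect to $\mu$:
\begin{equation}
N(\mu,T)=\int p(\mu-\epsilon,T)\,dw(\epsilon).
\label{weight}
\end{equation}
The atom number is a positive superposition of pressures. Since $p$ is non-decreasing in $T$, Eq.~\eqref{fountain} follows.

To prove strictness, take $T>0$. The lower bound in Eq.~\eqref{virial} is positive for large negative $u$, so by monotonicity $p(u,T)>0$ for all $u$. For $u<0$, convexity in $T$ and $p(u,0)=0$ then give
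\begin{equation}
p(u,T_L)\leq\frac{T_L}{T_R}\,p(u,T_R)<p(u,T_R).
\end{equation}
The inequality \eqref{fountain} is therefore strict as soon as $dw$ has some weight in $(\mu,\infty)$. This proves (i).

Equation \eqref{weight} also gives the force which drives the flow. With $n=\partial_up$ and $s=\partial_Tp$, and wherever the derivatives exist,
\begin{equation}
-\frac{\partial\mu}{\partial T}\Big|_N=\frac{\int s(\mu-\epsilon,T)\,dw(\epsilon)}{\int n(\mu-\epsilon,T)\,dw(\epsilon)} .
\label{london}
\end{equation}
This is London's formula for a trapped gas. For a vertical tube under gravity, $w$ is a step function and the right-hand side reduces to the entropy per atom at the bottom of the tube.

The criterion has a simple hydrostatic meaning. Any trap is equivalent to a vase in which each atom has unit weight and whose cross section at height $\epsilon$ is $w(\epsilon)$. Equation \eqref{weight} says that the weight of the fluid is carried by the pressure on the walls. Heating at fixed $\mu$ raises the pressure at every height. Walls which flare outwards can then carry more fluid, whereas overhanging walls push it down.

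Let us apply (i) to a trap of the form
\begin{equation}
V({\bf r})=U(x)+\tfrac12m(\omega_y^2y^2+\omega_z^2z^2).
\label{twoharm}
\end{equation}
The sections at fixed $x$ are ellipses, so that
\begin{equation}
\vol(\epsilon)=\frac{2\pi}{m\omega_y\omega_z}\int[\epsilon-U(x)]_+\,dx ,
\end{equation}
where $[t]_+=\max(t,0)$. This is convex whatever $U$ is. In this case Eq.~\eqref{weight} is the integral of the known relation between the axial density and the pressure \cite{HoZhou}, and Eq.~\eqref{london} is the entropy per atom averaged along the trap axis.

Each vessel of \cite{Karpiuk} is of the form \eqref{twoharm}, with $U$ the sum of a parabola and a Gaussian barrier on a half-line. Its function $w$ is unbounded, so the inequality is strict. For large vessels, the direction found in those simulations thus holds for every barrier, every atom number, every pair of temperatures and every interaction strength.

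\subsection{Non-convex vessels}
\label{nonconvex}

To prove (ii) we need the thermal part of the pressure for $a\to0$ at fixed $u$ and $T$. The Bogoliubov energies are $E_{\bf k}=[e_{\bf k}(e_{\bf k}+2u)]^{1/2}$ for $u\geq0$ and $E_{\bf k}=e_{\bf k}-u$ for $u<0$, with $e_{\bf k}=\hbar^2k^2/2m$. The number of modes per unit volume below the energy $E$ is $c\,E^{3/2}h(u/E)$, where $c=(2m/\hbar^2)^{3/2}/6\pi^2$ and
\begin{equation}
h(y)=\begin{cases}[1+y]_+^{3/2},&y<0,\\[2pt] \big(\sqrt{1+y^2}-y\big)^{3/2},&y\geq0.\end{cases}
\end{equation}
With $n_B=(e^{E/k_BT}-1)^{-1}$, the pressure of these modes is
\begin{align}
P_B(u,T)&=-k_BT\int\frac{d^3k}{(2\pi)^3}\ln\big(1-e^{-E_{\bf k}/k_BT}\big)\nonumber\\
&=c\int_0^\infty E^{3/2}h(u/E)\,n_B(E,T)\,dE .
\label{PB}
\end{align}
In the Appendix we deduce from the free energy bounds of \cite{HHNST,HHST,BCS} that the true pressure obeys
\begin{equation}
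p(u,T)=\frac{[u]_+^2}{2g}-b\,[u]_+^{5/2}+P_B(u,T)+r_a(u,T),
\label{dilute}
\end{equation}
with $b=8(m/\hbar^2)^{3/2}/15\pi^2$. The remainder $r_a$ tends to zero with $a$ for every $u$. It is bounded on each interval $[0,u_1]$ uniformly for small $a$, and $|r_a|\leq p_{\rm id}$ for $u<0$. These bounds hold across the edge $u=0$ of the condensate, which turns out to be the important region.

Indeed, $P_B$ is $T^{5/2}$ times a positive function of $u/k_BT$. It decays exponentially for $u\to-\infty$, and for $u\gg k_BT$ it takes the phonon form
\begin{equation}
P_B\simeq\frac{\pi^2(k_BT)^4}{90\hbar^3}\Big(\frac mu\Big)^{3/2}.
\label{phonon}
\end{equation}
It is thus integrable in $u$. The substitution $y=\sinh\vartheta$ for $y>0$ gives $\int h\,dy=\frac25+\frac65=\frac85$, whence
\begin{equation}
M(T)\equiv\int P_B(u,T)\,du=4\zeta(7/2)\frac{(k_BT)^2}{\lambda_T^3}.
\label{mass}
\end{equation}
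As $T\to0$, the function $P_B/M$ tends to $\delta(u)$.

Suppose now that $\vol$ is not convex. Since $\vol$ is left-continuous, its second derivative in the sense of distributions cannot be non-negative. There is thus a smooth function $\varphi\geq0$ of compact support such that
\begin{equation}
K(u)=\int\varphi''(u+\epsilon)\,\vol(\epsilon)\,d\epsilon
\end{equation}
is negative at $u=0$. The function $K$ is continuous, vanishes for large positive $u$, and grows at most as a power for $u\to-\infty$. Using Eq.~\eqref{lda} and integrating by parts once in $\mu$ and once in $\epsilon$, we obtain
\begin{multline}
\int\varphi(\mu)\,[N(\mu,T)-N(\mu,0)]\,d\mu\\=\int[p(u,T)-p(u,0)]\,K(u)\,du .
\label{test}
\end{multline}
By Eq.~\eqref{dilute} and dominated convergence, the right-hand side tends to $\int P_BK\,du$ when $a\to0$. For $T\to0$ this integral equals $M(T)[K(0)+o(1)]$.

We fix $T$ so small that the integral is negative. Then Eq.~\eqref{test} is negative for all small enough $a$, so $N(\mu,T)<N(\mu,0)$ on a set of values of $\mu$ of positive measure. These values are positive, apart possibly from $\mu=0$, because $N(\mu,0)=0$ for $\mu<0$. This proves (ii).

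The proof shows what decides the direction at low temperature. For a smooth volume function, Eq.~\eqref{test} states that, after smoothing over $\mu$,
\begin{equation}
N(\mu,T)-N(\mu,0)\simeq4\zeta(7/2)\frac{(k_BT)^2}{\lambda_T^3}\,\vol''(\mu).
\label{lowT}
\end{equation}
This term comes from the surface of the condensate. It scales as $T^{7/2}$ and dominates the $T^4$ term of the bulk phonons, which governs the box \cite{Papoular12}. The same power of $T$ is known for the thermal energy in a harmonic trap \cite{Giorgini}.

\subsection{Inversion temperature}
\label{inversion}

Consider now $V=\sum_{i=1}^3c_i|r_i|^{p_i}$, where $p_i=\infty$ stands for a pair of hard walls. Then $\vol=A\epsilon^\alpha$ for $\epsilon>0$, with $\alpha=\sum_i1/p_i$. For the isotropic potential $r^p$ one has $\alpha=3/p$. The criterion reads
\begin{equation}
\alpha\geq1 .
\end{equation}
The harmonic trap ($\alpha=3/2$) satisfies it and the box ($\alpha=0$) does not. In between we find the quartic trap ($\alpha=3/4$), the cylinder with axial harmonic confinement ($\alpha=1/2$), and real optical boxes, for which $p\approx10$ has been reported \cite{Joule}. All these traps show both directions of the flow.

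\emph{(iii) For each $0<\alpha<1$ there is a number $\theta(\alpha)>0$ with the following property. Fix $0<\mu_1<\mu_2$ and $T_L<T_R$, and average $N(\mu,T_R)-N(\mu,T_L)$ over $\mu_1<\mu<\mu_2$. For all small enough $a$, this average is negative if $k_BT_R\leq\theta\mu_1$ and positive if $k_BT_L\geq\theta\mu_2$. The function $\theta$ is strictly decreasing and diverges as $\alpha\to0$. For $\alpha\to1$,}
\begin{equation}
\theta\simeq\Big[\frac{315\,\zeta(7/2)}{\pi^2(2\pi)^{3/2}}\Big]^2(1-\alpha)^2\approx5.2\,(1-\alpha)^2 .
\label{theta}
\end{equation}

The window of $\mu$ can be as narrow as we wish, so $T_i=\theta\mu/k_B$ is the unique inversion temperature of the dilute gas.

To prove this, we introduce the number of modes of the whole vessel below the energy $E$,
\begin{equation}
\Gamma(E,\mu)=c\,E^{3/2}\int h\Big(\frac{\mu-\epsilon}{E}\Big)d\vol(\epsilon).
\label{Gamma}
\end{equation}
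The integral of $N$ over the window is a difference of two values of $\Pi$. By Eqs.~\eqref{lda}, \eqref{PB} and \eqref{dilute}, the average in (iii) therefore converges for $a\to0$ to the average of $\int_{T_L}^{T_R}B\,dT$, where
\begin{equation}
B(\mu,T)=\int_0^\infty\partial_Tn_B(E,T)\,\partial_\mu\Gamma(E,\mu)\,dE .
\label{B}
\end{equation}
We have to show that $B$ changes sign exactly once. Setting $\beta=1-\alpha$, we have $\partial_\mu\Gamma=cA\alpha E^{\alpha+1/2}F(\mu/E)$ with
\begin{align}
F(y)&=\int_0^\infty t^{-\beta}h'(y-t)\,dt\nonumber\\
&=\beta\int_0^\infty\frac{h(y)-h(y-t)}{t^{1+\beta}}\,dt .
\label{F}
\end{align}

We first show that $F$ has a single zero on $y>0$. It is continuous for $y\geq0$ and smooth for $y>0$, and the first form gives $F(0)>0$. For large $y$ we split the second form at $t=y/2$. Since $h=O(y^{-3/2})$ and $h'=O(y^{-5/2})$, the leading term comes from $h(y-t)$ with $t>y/2$, and
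\begin{equation}
F(y)\simeq-\tfrac85\beta\,y^{-1-\beta}<0 .
\label{Flarge}
\end{equation}
There is thus at least one zero.

Uniqueness follows from a differential inequality. For $y=\sinh\vartheta>0$ one has $h=e^{-3\vartheta/2}$, and at $y=0$ the derivative $h'$ jumps by $-3$. Direct differentiation then gives, in the sense of distributions,
\begin{align}
&(1+y^2)h''+yh'-\tfrac94h=\sigma,\label{hode}\\
&\sigma(y)=-3\delta(y)-\frac{3(1+2y)}{2\sqrt{1+y}}\,\mathbf 1_{(-1,0)}(y).\nonumber
\end{align}
The source $\sigma$ is positive only on $(-1,-\frac12)$, where its integral is $\sqrt2$.

Next, $F$ is the convolution $R*h$, where $R$ is the distributional derivative of the function equal to $t^{-\beta}$ for $t>0$ and to zero otherwise. This kernel obeys $(tR)'=-\beta R$ and $(t^2R)''=-\beta(1-\beta)R$. Using $R*(yf)=y\,(R*f)-(tR)*f$, we find
\begin{align}
R*(yh')&=yF'+\beta F,\nonumber\\
R*(y^2h'')&=y^2F''+2\beta yF'-\beta(1-\beta)F .
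\end{align}
We now convolve Eq.~\eqref{hode} with $R$. For $y>0$ this yields
\begin{multline}
(1+y^2)F''+(1+2\beta)yF'-\big(\tfrac94-\beta^2\big)F\\
=-\beta\int\frac{\sigma(y')\,dy'}{(y-y')^{1+\beta}}\geq\frac{\beta(3-\sqrt2)}{y^{1+\beta}}>0 .
\label{Fode}
\end{multline}
At a local maximum with $F\geq0$ the left-hand side would be non-positive, so no such maximum exists. Suppose that $F$ had two zeros $y_1<y_2$, and choose $y_3>y_2$ with $F(y_3)<0$. The maximum of $F$ on $[y_1,y_3]$ would be non-negative and attained at an interior point, which is impossible. Hence $F$ has a single zero $y_*$. The function $\partial_\mu\Gamma$ is negative for $E<E_*=\mu/y_*$ and positive for $E>E_*$.

We transfer this sign change from energy to temperature by the usual monotone ratio argument \cite{Karlin}. The kernel $\kappa=\partial_Tn_B$ is positive and satisfies
\begin{equation}
T\partial_T\ln\kappa=z\coth(z/2)-2,\qquad z=E/k_BT .
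\end{equation}
The right-hand side increases with $E$. The ratio $\kappa(E,T)/\kappa(E_*,T)$ therefore increases with $T$ for $E>E_*$ and decreases with $T$ for $E<E_*$. Consequently $B/\kappa(E_*,T)$ is strictly increasing in $T$.

For $T\to0$ the ratio vanishes at all $E>E_*$, so $B$ is negative. For $T\to\infty$ it tends to $E_*/E$. The positive contribution then diverges, because $\partial_\mu\Gamma\propto E^{\alpha+1/2}$ at large $E$, while the negative one stays bounded. Thus $B$ changes sign exactly once. By scaling, its sign depends only on $k_BT/\mu$, and this defines $\theta(\alpha)$.

It remains to vary $\alpha$. We fix $T$, put $s_B(u)=\partial_TP_B$, and write $B=A\alpha\Phi_\alpha$ with
\begin{equation}
\Phi_\alpha(\mu)=\int_0^\infty t^{\alpha-1}s_B'(\mu-t)\,dt .
\end{equation}
By Eq.~\eqref{PB}, $s_B'$ is bounded, positive for $u<0$ and negative for $u>0$. Together with the above, this shows that $\Phi_\alpha>0$ exactly for $-\infty<\mu<\mu_i$, where $\mu_i=k_BT/\theta$. For $\alpha<\alpha'<1$, Euler's beta integral gives
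\begin{equation}
\Phi_{\alpha'}(\mu)=C\int_0^\infty t^{\alpha'-\alpha-1}\Phi_\alpha(\mu-t)\,dt
\end{equation}
with $C>0$. Hence $\Phi_{\alpha'}$ is still positive at $\mu_i(\alpha)$, and $\theta$ is strictly decreasing.

At any fixed $\mu>0$, $\alpha\Phi_\alpha$ tends to $s_B'(\mu)<0$ for $\alpha\to0$ and to $s_B(\mu)>0$ for $\alpha\to1$. So $\theta\to\infty$ in the first limit and $\theta\to0$ in the second. Finally, the splitting which led to Eq.~\eqref{Flarge} gives, for $\mu\to\infty$ and uniformly in $\beta\leq\frac12$,
\begin{equation}
\mu^\beta\Phi_\alpha=s_B(\mu)[1+O(\beta)]-\frac{\beta}{\mu}\frac{dM}{dT}[1+o(1)] .
\end{equation}
For $\beta\to0$ the zero thus satisfies $4\mu P_B(\mu,T)\simeq\frac72\beta M(T)$. Inserting Eqs.~\eqref{phonon} and \eqref{mass} yields Eq.~\eqref{theta}. This proves (iii).

\subsection{Condensate and thermal cloud}
\label{size}

At fixed $\mu>0$ and $T$, the limit $a\to0$ describes an almost pure condensate. The simulations of \cite{Karpiuk} were done with large thermal fractions, and Eq.~\eqref{weight} also gives the size of the effect in that regime.

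Let $\vol$ be convex with $w(0^+)=0$, and let $N_c(T)=\int p_{\rm id}(-\epsilon,T)\,dw(\epsilon)$ be the critical atom number of the ideal gas. Suppose that the two vessels share $2N$ atoms at a common chemical potential, with temperatures $T_L<T_R$ such that $N_c(T_R)<N$. We let $a\to0$ at fixed $N$, $T_L$ and $T_R$.

By Eqs.~\eqref{virial} and \eqref{weight}, a vessel holds at most $N_c$ atoms when $\mu\leq0$, so $\mu$ is positive. Now insert Eq.~\eqref{dilute} in Eq.~\eqref{weight}. The first term gives the Thomas-Fermi number $N_0=\int[\mu-\epsilon]_+^2\,dw/2g$. It diverges at any fixed $\mu>0$, so $\mu$ must tend to zero. The other terms contribute $O(w(\mu^+))\to0$ from the range $\epsilon\leq\mu$. Their contribution from $\epsilon>\mu$ tends to $N_c(T)$, by Eq.~\eqref{virial} with $\hat v\propto a$ and dominated convergence. As $N_0$ is the same in both vessels,
\begin{equation}
q=\frac{N_R-N_L}{2}\to\frac{N_c(T_R)-N_c(T_L)}{2}.
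\label{q}
\end{equation}

The transfer is thus a finite fraction of all atoms, however weak the interaction. Equation \eqref{q} is what the familiar picture of a Thomas-Fermi condensate in a saturated ideal cloud predicts \cite{Dalfovo}; a related picture was proved in the Gross-Pitaevskii scaling in \cite{DSY}. It agrees with the observation of \cite{Karpiuk} that the two condensate populations end up oscillating around a common value.

We add a remark on clouds which are not thermalized. Unlike (i)--(iii), it rests on the semiclassical Bogoliubov approximation and is not derived from Eq.~\eqref{ham}. Let the modes $E_j$ have arbitrary occupations $\bar n(E_j)\geq0$, which stay frozen while the condensate flows. Since $dN_0/d\mu=\vol(\mu)/g$, they shift the chemical potential by
\begin{equation}
\sum_j\bar n(E_j)\frac{\partial E_j}{\partial N}=-\frac{g}{\vol(\mu)}\int\bar n(E)\,\partial_\mu\Gamma\,dE .
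\end{equation}
For a convex vessel, the steps leading to Eq.~\eqref{weight} give $\partial_\mu\Gamma=cE^{3/2}\int h((\mu-\epsilon)/E)\,dw\geq0$. Excitations of any energy then attract the condensate. For $0<\alpha<1$, those above $E_*$ attract it and those below $E_*$ repel it. For $\alpha=1/2$ the integral \eqref{F} is elementary:
\begin{multline}
\tfrac23F(y)=(1+y)\arctan\frac1{\sqrt y}-3\sqrt y\\+\sqrt2\,y\,{\rm artanh}\frac{\sqrt{2y}}{1+y}.
\end{multline}
It changes sign between $y=0.33$ and $y=0.35$, so $E_*\approx3\mu$ in a cylinder with axial harmonic confinement.

\section{Conclusions}
\label{concl}

We have found the necessary and sufficient condition for a large trap to show the fountain effect in all regimes: its volume function must be convex. The proof starts from the many-body Hamiltonian. It extends the direction of flow found numerically in \cite{Karpiuk} to all temperatures, densities and interaction strengths. It also shows that the reversed flow predicted for a box \cite{Papoular12} occurs, for a suitable cold and dilute gas, in every trap which violates the condition. Power-law traps with $0<\alpha<1$ connect the two behaviors through a single inversion temperature. A cylinder with axial harmonic confinement should therefore display both directions in the same apparatus.

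Superfluidity enters our analysis only through the existence of a superleak. We have not derived from Eq.~\eqref{ham} that a particular channel acts as one, nor how fast the chemical potentials equalize. For this we rely on the simulations of \cite{Karpiuk} and on the experiment \cite{Yang}. Finite-size corrections, and the shift of the inversion temperature at finite $a$, are left for future work.

\appendix
\section{Pressure of the many-body system}

\subsection{Large vessels}

The limit \eqref{lda} goes back to \cite{Marchioro}. We include a short proof for our assumptions, based on the standard comparison of boundary conditions \cite{Robinson}. Let $p^D_\ell$ and $p^N_\ell$ be the pressures in a cube of side $\ell$ with Dirichlet and Neumann conditions. They are finite for all $u$, since $v$ is bounded below by a positive constant near the origin. The limit $p=\lim_{\ell\to\infty}p^D_\ell$ exists \cite{Ruelle}. It is convex, hence continuous, in $u$.

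We first check that $p^N_\ell$ has the same limit. Clearly $p^N_\ell\geq p^D_\ell$. For $d<\ell/2$, let $\tau$ fold the cube $[-d,\ell+d]^3$ onto $[0,\ell]^3$ by reflections in the faces. Let $\chi$ be a product of three profiles, each equal to $\sin[\pi(t+d)/4d]$ on $[-d,d]$, equal to 1 on $[d,\ell-d]$, and symmetric about $\ell/2$. The values of $\chi^2$ at the preimages of any point add up to 1. The map
\begin{equation}
\Psi\mapsto\Psi(\tau{\bf r}_1,\dots,\tau{\bf r}_n)\prod_i\chi({\bf r}_i)
\end{equation}
is therefore an isometry from Neumann to Dirichlet wave functions. For the same reason the cross terms in the kinetic energy cancel, and this energy increases by at most $Cn/d^2$. The interaction does not increase, because folding does not increase distances and $v$ is non-increasing. The min-max principle gives
\begin{equation}
\ell^3p^N_\ell(u,T)\leq(\ell+2d)^3p^D_{\ell+2d}(u+C/d^2,T).
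\end{equation}
Letting $\ell\to\infty$ and then $d\to\infty$, we obtain $p_\ell^N\to p$.

Now cover the vessel with cubes of side $\ell$. Imposing Neumann conditions, dropping the interaction between cubes and replacing the trap by its infimum in each cube can only increase the partition function. For $\Lambda\to\infty$ the resulting Riemann sum tends to $\int p^N_\ell(\mu-V,T)\,d^3r$.

For a lower bound, we keep only Dirichlet cubes lying inside the vessel, separated by the range $r_0$ of $v$, and we replace the trap by its supremum in each of them. This gives $(1+r_0/\ell)^{-3}\int p^D_\ell(\mu-V,T)\,d^3r$.

Both cube pressures are monotonic in $u$. For $u\leq-k_BT$ they are bounded by their ideal gas values, hence by $Ce^{u/k_BT}$ uniformly for large $\ell$. At $T=0$ they vanish for $u<0$. Dominated convergence for $\ell\to\infty$ now proves Eq.~\eqref{lda}. The same Neumann decomposition, applied to a large cube, shows that
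\begin{equation}
p\leq p^N_\ell\quad\mbox{for every }\ell .
\label{neumann}
\end{equation}

The upper bound in Eq.~\eqref{virial} follows from $v\geq0$. For the lower bound we use the ideal gas in a Dirichlet cube as a trial state. Its one-body density matrix satisfies $0\leq\varrho({\bf r},{\bf r}')\leq n_{\rm id}$, since the Dirichlet heat kernel is bounded by the free one. By Wick's theorem, the direct and exchange energies per unit volume are each at most $\hat v\,n_{\rm id}^2/2$.

\subsection{Dilute limit}

For $u<0$, Eq.~\eqref{dilute} follows from Eq.~\eqref{virial}, because $P_B=p_{\rm id}$ and $\hat v\propto a$. For $u\geq0$, let $f(\rho,T)$ be the free energy density of the uniform gas at density $\rho$, and define
\begin{equation}
f_B(\rho,T)=\tfrac12g\rho^2+b\,(g\rho)^{5/2}-P_B(g\rho,T).
\end{equation}
We use three published results, whose hypotheses are satisfied by our potentials. We state them for the family $v_a$, with $T\geq0$ and an energy $u_2>0$ fixed and $a\to0$.

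(a) There is a length $\ell$, growing as a positive power of $1/a$, such that the free energy of $n$ atoms in a Neumann cube of side $\ell$ satisfies
\begin{equation}
\mathcal F_n\geq\ell^3\big[f_B(n/\ell^3,T)-o(1)\big]
\end{equation}
uniformly for $0\leq gn/\ell^3\leq u_2$. This is Theorem 1.2 of \cite{HHNST}, with a reference density proportional to $u_2/g$. That theorem contains the sum over the non-zero Neumann modes in place of $\ell^3P_B$. By monotonicity, the modes with three non-zero components contribute at most $\ell^3P_B$, and the others contribute $O(\ell^2)$.

(b) At fixed $g\rho>0$, one has $f(\rho,T)\leq f_B(\rho,T)+o(1)$ \cite{HHST}.

(c) At $T=0$, the bound (b) is uniform for $0\leq g\rho\leq u_2$. This is the Lee-Huang-Yang upper bound of \cite{BCS}, whose error is $(\rho a)^{5/2}$ times a positive power of $\rho a^3$.

Fix $u_1>0$, take $u_2=4u_1$, and let $0\leq u\leq u_1$. We have
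\begin{equation}
u\rho-f_B=\frac{u^2-(g\rho-u)^2}{2g}-b\,(g\rho)^{5/2}+P_B(g\rho,T).
\end{equation}
The last two terms are uniformly continuous in $g\rho\in[0,u_2]$. For $g\to0$ the maximum over this interval is therefore $p_B+o(1)$, uniformly in $u$, where
\begin{equation}
p_B=\frac{u^2}{2g}-b\,u^{5/2}+P_B(u,T).
\end{equation}

To control larger densities, put $z_n=e^{(un-\mathcal F_n)/k_BT}$ and let $n_1$ be the integer part of $u_2\ell^3/g$. Dropping the interaction and the symmetrization between two groups of atoms gives $z_{n+n'}\leq z_nz_{n'}$. By (a), $z_{n_1}\leq\frac12$ for small $a$, since $uu_2-u_2^2/2\leq-4u_1^2$. Hence
\begin{equation}
\sum_{n\geq0}z_n\leq2n_1\max_{n<n_1}z_n .
\end{equation}
As $\ell^{-3}\ln(2n_1)\to0$, Eq.~\eqref{neumann} and (a) give $p\leq p_B+o(1)$ uniformly on $[0,u_1]$. At $T=0$ the same argument applies with a maximum in place of the sum.

Conversely, $p\geq u\rho-f(\rho,T)$ for any $\rho$. Choosing $\rho=u/g$ and using (b), we get $p\geq p_B-o(1)$ for each $u>0$. At $u=0$ the same bound follows from the case $u<0$ by monotonicity. Finally, $p(u,T)\geq p(u,0)$ together with (c) shows that $r_a\geq-P_B-o(1)$ uniformly on $[0,u_1]$. This establishes Eq.~\eqref{dilute} and all the stated properties of $r_a$.

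\end{document}
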